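\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\title[The Koumandos--Ruscheweyh problem for Ces\`aro means]
{A solution of the Koumandos--Ruscheweyh problem for Ces\`aro means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\sigma_n^{\mu,\alpha}$ be the $n$th Ces\`aro mean of order
$\alpha\geq0$ of the series of $(1-z)^{-\mu}$. These polynomials are all
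zero-free in the unit disk exactly when $0<\mu\leq\alpha+1$, among
positive $\mu$. For all such parameters and all real $\beta$ we find the
supremum of $|\arg((1-z)^\beta\sigma_n^{\mu,\alpha}(z))|$ over the disk
and over the degrees. In particular, for $0<\rho\leq1$, the subordination
$(1-z)^\rho\sigma_n^{\mu,\alpha}(z)\prec((1+z)/(1-z))^\rho$ holds for
every $n$ if and only if
$\int_0^x(x-t)^\alpha t^{\mu-1}\sin(\rho\pi-t)\dd t\geq0$ for every
$x>0$. The case $\alpha=0$ is the Koumandos--Ruscheweyh conjecture, which
Ma recently proved with computer assistance. Our proof rests on a maximum
principle for an interpolation between consecutive degrees and needs no
machine computation. For $\alpha>0$ the result refutes the critical value
conjectured by Sangal and Swaminathan and supplies the correct one.
Sharp sectors for Ces\`aro means of starlike functions and of Gegenbauer
series follow.
\end{abstract}
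\maketitle

\section{Introduction and main result}

Let $\D$ be the open unit disk. The Ces\`aro means of order $\alpha\geq0$
of $g(z)=\sum_{k\geq0}g_kz^k$ are
\[
 \sigma_n^\alpha(g;z)=\frac{n!}{(\alpha+1)_n}
   \sum_{k=0}^n\frac{(\alpha+1)_{n-k}}{(n-k)!}\,g_kz^k ,
\]
where $(a)_k$ is the rising factorial. When $g(z)=(1-z)^{-\mu}$, $\mu>0$,
we denote them by $\sigma_n^{\mu,\alpha}$, or by $\sigma_n$.
We ask for which parameters
\begin{equation}\label{eq:strong}
 (1-z)^\rho\sigma_n^{\mu,\alpha}(z)\prec
 \left(\frac{1+z}{1-z}\right)^\rho\qquad\text{for all }n\geq0 .
\end{equation}
Arguments of zero-free functions in $\D$ are always continuous branches
vanishing at the origin. Thus \eqref{eq:strong} says that the left side
has no zeros and that its argument has modulus less than $\rho\pi/2$.

For partial sums ($\alpha=0$) and $0<\rho\leq1$, Koumandos and
Ruscheweyh \cite{KR} conjectured the answer $\mu\leq\nu(\rho)$, where
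$\mu=\nu(\rho)\in(0,1]$ solves
$\int_0^{(1+\rho)\pi}t^{\mu-1}\sin(t-\rho\pi)\dd t=0$.
They treated $\rho=1/2$. Koumandos and Lamprecht \cite{KL} treated
$\rho=1/4$, and Sangal and Swaminathan \cite{SS} the values near $1/3$.
Ma \cite{Ma} then proved the whole conjecture by reducing it to a large
finite family of inequalities verified in ball arithmetic.

Versions for Ces\`aro means were proposed in \cite{MS} and \cite{SSC}.
For $\alpha>0$, the range $\mu\leq\rho\leq1$ is covered by
\cite[Theorem~2.1]{SSC}, which extends a theorem of Ruscheweyh and
Salinas \cite{RS}. The larger range $\mu\leq\nu(\rho)$ follows from
\cite{Ma}, since Ces\`aro means are averages of partial sums.
Here we find the exact range for every $\alpha\geq0$ and every $\rho>0$.

If $\mu>\alpha+1$, then $\sigma_1(z)=1+\mu z/(\alpha+1)$ vanishes in
$\D$, and \eqref{eq:strong} fails. For $0<\mu<\alpha+1$ define
\begin{equation}\label{eq:rhostar}
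 \rho^*=\rho^*(\mu,\alpha)=\frac1\pi\sup_{x>0}\,
   \arg\int_0^x(x-t)^\alpha t^{\mu-1}e^{\ii t}\dd t .
\end{equation}
The integral does not vanish (Lemma~\ref{lem:limit}), and its argument is
taken continuous in $x$ with limit $0$ at $x=0$. At the endpoint we put
$\rho^*(\alpha+1,\alpha)=1+\alpha/2$.

\begin{theorem}\label{thm:main}
Let $\alpha\geq0$ and $0<\mu\leq\alpha+1$. No $\sigma_n^{\mu,\alpha}$
vanishes in $\D$, and for every $\beta\in\R$,
\begin{equation}\label{eq:main}
 \sup_{n\geq0}\ \sup_{z\in\D}\
 \bigl|\arg\bigl((1-z)^\beta\sigma_n^{\mu,\alpha}(z)\bigr)\bigr|
 =\frac\pi2\max\{\beta,\ 2\rho^*-\beta\}.
\end{equation}
The supremum is not attained. In particular, for $\rho>0$,
\eqref{eq:strong} holds if and only if $\rho\geq\rho^*(\mu,\alpha)$.
\end{theorem}

\subsection{First consequences of the main theorem}

In the range $0<\rho\leq1$ of the conjectures, the theorem can be restated
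as a threshold for $\mu$. Put
\begin{equation}\label{eq:H}
 H(x)=\int_0^x(x-t)^\alpha t^{\mu-1}\sin(\rho\pi-t)\dd t .
\end{equation}

\begin{corollary}[Strong and weak forms]\label{cor:threshold}
Let $\alpha\geq0$ and $0<\rho\leq1$. There is a number
$\nu_\alpha(\rho)\in[\rho,2\rho]$ such that, for $\mu>0$, the following
are equivalent:
\begin{enumerate}
\item[(a)] \eqref{eq:strong} holds;
\item[(b)] $\Re\bigl((1-z)^{2\rho-1}\sigma_n^{\mu,\alpha}(z)\bigr)>0$
for all $n\geq0$ and $z\in\D$;
\item[(c)] $H(x)\geq0$ for all $x>0$;
\item[(d)] $\mu\leq\nu_\alpha(\rho)$.
\end{enumerate}
Moreover $\nu_0(\rho)=\nu(\rho)$, and $\nu_\alpha(\rho)=2\rho$ for
$\alpha\geq\max\{1,2\rho\}$.
\end{corollary}

For $\alpha=0$ this is \cite[Theorem~1.1 and Corollary~1.2]{Ma}, which our
proof does not use. Conjectures~1 and~2 of \cite{SSC}, with $b=1+\alpha$
and $c=1$ in the notation of that paper, predict that the threshold in (a)
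and (b) is the root $\mu\in(0,1]$ of $H((1+\rho)\pi)=0$.

\begin{corollary}[The conjectures of Sangal--Swaminathan]\label{cor:SS}
Let $\alpha>0$ and $0<\rho\leq1$. If $H((1+\rho)\pi)=0$ for some $\mu>0$,
then $\nu_\alpha(\rho)<\mu$. Hence both conjectures fail for every
positive Ces\`aro order.
\end{corollary}
\begin{proof}
Let $a=(1+\rho)\pi$. Since $H(a)=0$,
\[
 H'(a)=\alpha\int_0^a(a-t)^\alpha t^{\mu-1}\sin(\rho\pi-t)
        \Bigl(\frac1{a-t}-\frac1\pi\Bigr)\dd t .
\]
The last two factors have opposite signs. So $H'(a)<0$, and (c) fails
just to the right of $a$.
\end{proof}

This applies also to $\rho=1/2$, a case which \cite{SSC} states as proved.
The discrepancy can be checked directly at $\mu=1$. There $H(3\pi/2)$
equals $-1$ for $\alpha=0$ and $1$ for $\alpha=1$, so it vanishes for some
$\alpha\in(0,1)$. Yet
$H(2\pi)=\alpha\int_0^{2\pi}(2\pi-t)^{\alpha-1}\sin t\dd t<0$
for all $\alpha\in(0,1)$.

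\subsection{Outline of the proof}

The lower bound in \eqref{eq:main} comes from rescaling near $z=1$, as in
\cite{KR,SSC,Ma}. For the upper bound one must show that
$A_n(\phi)=\arg\sigma_n(e^{2\ii\phi})$ satisfies
\begin{equation}\label{eq:goal}
 -\rho^*\phi\leq A_n(\phi)\leq\rho^*(\pi-\phi),
 \qquad 0\leq\phi\leq\pi/2 .
\end{equation}
Earlier proofs estimate the difference between a sum and the limiting
integral, and check the small degrees separately. We compare each degree
with the next one. Section~\ref{sec:interp} joins $\sigma_n$ to
$\sigma_{n+1}$ by a circular arc, along which the argument obeys a
transport equation. The one term of this equation that involves the
modulus is controlled by a bound from Section~\ref{sec:beta}.
In Section~\ref{sec:max} we apply the maximum principle in both
directions, comparing $A_n$ first with degree $0$ and then with the limit
$n\to\infty$. Section~\ref{sec:completion} deduces \eqref{eq:goal} from
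the two comparisons, without ever evaluating $\rho^*$.
Section~\ref{sec:starlike} contains the applications.

The interpolation is a renormalized form of Laguerre's polar derivative
\cite{Marden}. The idea of comparing extrema at consecutive degrees is
familiar from Szeg\H{o}'s work on Legendre polynomials \cite{Szego}.

\section{The beta representation and the scaling limit}\label{sec:beta}

\subsection{Identities for all positive parameters}

Write $d=\alpha+1$, $c=d+\mu$ and $p=d-\mu$. Let $T$ be a random variable
on $(0,1)$ with density proportional to $t^{\mu-1}(1-t)^{d-1}$, so that
$\E[T^j(1-T)^k]=(\mu)_j(d)_k/(c)_{j+k}$. Put
\[
 P_n=\E(1-T+Tz)^n,\qquad V_n=\E\bigl[T(1-T+Tz)^n\bigr],\qquad U_n=P_n-V_n .
\]
Then $P_{n+1}=U_n+zV_n$, and the binomial theorem gives
\begin{equation}\label{eq:euler}
 \sigma_n=\frac{(c)_n}{(d)_n}P_n .
\end{equation}
This is Euler's integral; for $\alpha=0$ it appears in
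\cite[Lemma~5.1]{Ma}. The coefficients of $z^k$ in $V_n$ and $U_n$ are
those of $P_n$ multiplied by $(\mu+k)/(n+c)$ and $(d+n-k)/(n+c)$.
Comparing coefficients, we obtain
\begin{equation}\label{eq:UV}
\begin{aligned}
 (n+c+1)U_{n+1}&=(n+d+1)U_n+d\,zV_n,\\
 (n+c+1)V_{n+1}&=\mu U_n+(n+\mu+1)zV_n,
\end{aligned}
\end{equation}
as well as $P_{n+1}'=(n+1)V_n$ and $zP_n'+\mu P_n=(n+c)V_n$.
The last two identities read
\begin{equation}\label{eq:contig}
\begin{aligned}
 (z-1)P_{n+1}'&=(n+1)(P_{n+1}-P_n),\\
 (z-1)(zP_n'+\mu P_n)&=(n+c)(P_{n+1}-P_n).
\end{aligned}
\end{equation}

From the definition of $P_n$, locally uniformly in $\zeta\in\mathbb C$,
\begin{equation}\label{eq:scaling}
 P_n\bigl(e^{-\zeta/(n+d)}\bigr)\longrightarrow
 M(\zeta):=\E e^{-\zeta T}={}_1F_1(\mu;c;-\zeta).
\end{equation}
The integral in \eqref{eq:rhostar} is a positive multiple of $M(-\ii x)$.
We shall use the standard expansion \cite[(13.7.2)]{DLMF}: as
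$\zeta\to\infty$ with $-\pi/2\leq\arg\zeta\leq0$,
\begin{equation}\label{eq:kummer}
 M(\zeta)=\frac{\Gamma(c)}{\Gamma(d)}\zeta^{-\mu}\bigl(1+o(1)\bigr)
 +\frac{\Gamma(c)}{\Gamma(\mu)}e^{-\zeta-\ii\pi d}\zeta^{-d}
   \bigl(1+o(1)\bigr).
\end{equation}

\subsection{An invariant disk}

From here to the end of Section~\ref{sec:boundary} we assume $0<\mu<d$ and
use the notation
\begin{equation}\label{eq:notation}
 \eps=\sqrt{\frac pd},\qquad
 \gamma=\arcsin\frac{1-\eps^2}{1+\eps^2},\qquad
 \lambda_n=\frac{n+c}{n+d},\qquad
 \delta_n=\frac{\mu\alpha}{n+d}.
\end{equation}
Note that $0<\eps<1$, $1<\lambda_n\leq c/d$, and
$\mu-\delta_n\geq\mu/d=1-\eps^2$.

\begin{lemma}\label{lem:disk}
On $\overline\D$ the polynomials $U_n$ and $P_n$ have no zeros, and
$\omega_n=V_n/U_n$ satisfies $|\omega_n|\leq\mu/d$. Furthermore
$|P_n'/P_n|\leq n\mu/p$ on $\overline\D$, and
\begin{equation}\label{eq:slope}
 A_n(\phi)\leq\frac{2n\mu}{c}\,\phi\qquad(\phi\geq0).
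\end{equation}
\end{lemma}
\begin{proof}
We have $U_0=d/c$ and $\omega_0=\mu/d$. Suppose that $U_n\neq0$ and
$|\omega_n|\leq\mu/d$. By \eqref{eq:UV}, $U_{n+1}\neq0$ and
$\omega_{n+1}=m(z\omega_n)$, where
\[
 m(w)=\frac{\mu+(n+\mu+1)w}{n+d+1+d\,w},\qquad
 m\Bigl(\frac\mu d\Bigr)=\frac\mu d,\qquad
 m\Bigl(-\frac\mu d\Bigr)=\frac\mu d\cdot\frac{p-n-1}{p+n+1}.
\]
The real M\"obius map $m$ has no pole in the disk $|w|\leq\mu/d$. It sends
this disk onto the disk having the two displayed values as ends of a
diameter, hence into itself. This completes the induction, and
$P_n=U_n(1+\omega_n)\neq0$.

For $n\geq1$ we have $P_n'/P_n=n\omega_{n-1}/(1+z\omega_{n-1})$.
This gives $|P_n'/P_n|\leq n\mu/p$ and $\Re(zP_n'/P_n)\leq n\mu/c$.
Since $A_n(0)=0$ and $A_n'(\phi)=2\Re(zP_n'/P_n)$ at $z=e^{2\ii\phi}$,
\eqref{eq:slope} follows.
\end{proof}

\begin{lemma}\label{lem:limit}
The function $M$ has no zeros in $\Re\zeta\geq0$. Let
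$A_\infty(y)=\arg M(-2\ii y)$, with $A_\infty(0)=0$. Then
$A_n(y/(n+d))\to A_\infty(y)$ locally uniformly, and
\begin{equation}\label{eq:half}
 \frac{\mu\pi}2\leq\sup_{y\geq0}A_\infty(y)=\rho^*\pi<\infty .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:disk}, the functions $\log P_n(e^{-\zeta/(n+d)})$ vanish
at $0$ and have derivatives bounded by $\mu/p$ in $\Re\zeta\geq0$.
Together with \eqref{eq:scaling} this proves the first two assertions.
As $\mu<d$, \eqref{eq:kummer} shows that $\zeta^\mu M(\zeta)$ has a
positive limit at infinity in the closed fourth quadrant. Since $\arg M=0$
on the positive axis, $A_\infty(y)\to\mu\pi/2$ as $y\to\infty$.
\end{proof}

\subsection{The point \texorpdfstring{$z=-1$}{z=-1}}

\begin{lemma}\label{lem:minusone}
The numbers $\sigma_n(-1)$ are positive, and
$R_n=\sigma_{n+1}(-1)/\sigma_n(-1)$ satisfies
$\eps^2=R_0\leq R_n\leq\eps^{-2}$.
\end{lemma}
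\begin{proof}
Positivity holds because $\sigma_n(0)=1$ and $\sigma_n$ has no zero in
$[-1,1]$. Clearly $R_0=p/d$. Eliminating $P_n'$ from \eqref{eq:contig}
gives $(n+c)P_{n+1}=pP_n+nP_{n-1}$ at $z=-1$, that is,
\[
 (n+d)R_n=p+\frac{n\lambda_{n-1}}{R_{n-1}}\qquad(n\geq1).
\]
Since $d\geq1$, we have $n\leq n\lambda_{n-1}\leq n+\mu$. Thus
$p/d\leq R_{n-1}\leq d/p$ implies
\[
 (n+d)\frac pd=p+\frac{np}d\leq(n+d)R_n
 \leq p+(n+\mu)\frac dp\leq(n+d)\frac dp .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $\gamma\leq\frac\pi2(1-\eps)$ and
$\gamma\leq\frac{\pi\mu}d\bigl(\frac12-\frac\eps3\bigr)$.
\end{lemma}
\begin{proof}
Write $\gamma=\frac\pi2-2\arctan\eps=2\arctan\frac{1-\eps}{1+\eps}$.
The first bound is the concavity estimate $\arctan\eps\geq\pi\eps/4$.
Using it, and also $\arctan t\leq t$ and $\pi>3$, we get
\[
 \frac{\gamma}{\pi(1-\eps^2)}
 \leq\min\Bigl\{\frac1{2(1+\eps)},\ \frac2{3(1+\eps)^2}\Bigr\}.
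\]
Both entries are convex in $\eps$. The first is at most $1/2-\eps/3$ at
$\eps=0$ and $\eps=1/2$, and the second at $\eps=1/2$ and $\eps=1$.
\end{proof}

\section{A transport equation between consecutive degrees}
\label{sec:interp}

Fix $n\geq0$ and let $\Delta=\{(\eta,\phi):0\leq\eta\leq\phi\leq\pi/2\}$.
For $(\eta,\phi)\in\Delta$ with $\phi>0$ put $z=e^{2\ii\phi}$,
$\xi=e^{2\ii\eta}$, and
\begin{equation}\label{eq:F}
 v=\frac{\xi-1}{z-1}=\frac{\sin\eta}{\sin\phi}e^{\ii(\eta-\phi)},\qquad
 F(\eta,\phi)=(1-v)\sigma_n(z)+v\sigma_{n+1}(z).
\end{equation}
We have $0\leq\Re v\leq|v|\leq1$ and
\begin{equation}\label{eq:v}
 vz=\xi\bar v,\qquad
 1-v=\xi(1-\bar v)=\frac{\sin(\phi-\eta)}{\sin\phi}e^{\ii\eta}.
\end{equation}
Define
\[
 \tau=-\Im v=\frac{\sin\eta\,\sin(\phi-\eta)}{\sin\phi},\qquad
 b=n+d-p\Re v-\delta_n|v|^2 .
\]
Then $\tau$ vanishes on the edges $\eta=0$ and $\eta=\phi$, and
\begin{equation}\label{eq:taub}
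 0\leq\tau\leq\frac12\tan\frac\phi2\leq\frac\phi\pi,\qquad
 0<n+\mu-\delta_n\leq b\leq n+d .
\end{equation}
Subscripts $\eta$ and $\phi$ denote partial derivatives.

\begin{lemma}\label{lem:modulus}
The function $F$ has no zeros. One can write $\log F=\ell+\ii A$, where
$A$ extends continuously to $\Delta$ and
\begin{equation}\label{eq:edges}
 A(0,\phi)=A_n(\phi),\qquad A(\phi,\phi)=A_{n+1}(\phi),\qquad
 |A(\eta,\pi/2)|\leq\gamma .
\end{equation}
For $n=0$ the maximum of $A(\eta,\pi/2)$ equals $\gamma$.
At every point where $A_\eta\geq0$,
\begin{equation}\label{eq:modulus}
 -p\,\ell_\eta\leq2\mu\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $h=1+(\lambda_n-1)v$, so that $|h|\geq1$. By \eqref{eq:euler} and
\eqref{eq:v},
\begin{equation}\label{eq:factor}
\begin{split}
 \frac{(d)_n}{(c)_n}F&=(1-v)(U_n+V_n)+\lambda_nv(U_n+zV_n)\\
 &=hU_n+\xi\bar hV_n=hU_n(1+w),
 \qquad w=\omega_n(z)\,\xi\bar h/h .
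\end{split}
\end{equation}
Lemma~\ref{lem:disk} gives $|w|\leq\mu/d<1$, so $F\neq0$.
As $\phi\to0$, $F$ approaches the positive segment
$[\sigma_n(1),\sigma_{n+1}(1)]$ uniformly in $\eta$. Choose the branch
with $A\to0$ at this vertex. The two identities in \eqref{eq:edges} follow.

For $\phi=\pi/2$, the point $F$ runs over a semicircle whose diameter
joins $\sigma_n(-1)$ to $\sigma_{n+1}(-1)$, starting with argument
$A_n(\pi/2)=0$. The maximum of $|A|$ on it is
$\arcsin(|1-R_n|/(1+R_n))$, which is at most $\gamma$ by
Lemma~\ref{lem:minusone}. For $n=0$ it equals $\gamma$, and the semicircle
lies in the upper half-plane.

To prove \eqref{eq:modulus}, let $\chi$ be the argument of
\[
 G=e^{\ii\eta}\bar h
  =\frac{\sin(\phi-\eta)+\lambda_ne^{\ii\phi}\sin\eta}{\sin\phi}.
\]
Since $\Im(\bar GG_\eta)=\lambda_n$, we have
$0<\chi_\eta=\lambda_n/|h|^2\leq c/d$. Also $w=\omega_n(z)e^{2\ii\chi}$
and $\arg h=\eta-\chi$. Both $|v|$ and $\Re v$ are nondecreasing in
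$\eta$, the derivative of the latter being $\cos(2\eta-\phi)/\sin\phi$.
Hence $|h|$ is nondecreasing in $\eta$. Differentiating the logarithm of
\eqref{eq:factor} therefore gives
\[
 A_\eta=1-\chi_\eta\frac{1-|w|^2}{|1+w|^2},\qquad
 -\ell_\eta\leq\frac{2\chi_\eta|w|}{|1+w|}.
\]
If $A_\eta\geq0$, then $|1+w|^2\geq\chi_\eta(1-|w|^2)$, and so
\[
 -\ell_\eta\leq\frac{2\sqrt{\chi_\eta}\,|w|}{\sqrt{1-|w|^2}}
 \leq2\sqrt{\frac cd}\,\frac{\mu}{\sqrt{pc}}=\frac{2\mu\eps}p .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:transport}
At every point of $\Delta$ with $\phi>0$,
\begin{align}
 A_\phi-bA_\eta&=-\mu+\delta_n|v|^2-p\tau\ell_\eta,\label{eq:transport}\\
 A_{\eta\eta}&=2\ell_\eta(1-A_\eta).\label{eq:second}
\end{align}
\end{proposition}
\begin{proof}
Put $D=\sigma_{n+1}-\sigma_n$. By \eqref{eq:euler},
\[
 \frac{(c)_n}{(d)_n}(P_{n+1}-P_n)=\frac{(n+d)D-\mu\sigma_n}{n+c}.
\]
Thus \eqref{eq:contig} becomes
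\begin{align*}
 (z-1)z\sigma_n'&=(n+d)D-\mu z\sigma_n,\\
 (z-1)zD'&=\bigl((n+1)z-n-d\bigr)D+\delta_nz\sigma_n .
\end{align*}
Regard $F=\sigma_n+vD$ as a function of $\xi$ and $z$. Then
$(z-1)F_\xi=D$ and $(z-1)v_z=-v$. Substituting $\sigma_n=F-vD$ and then
using \eqref{eq:v}, we find
\begin{align*}
 (z-1)zF_z
 &=\bigl((n+d)(1-v)+nvz\bigr)D-(\mu-\delta_nv)z\sigma_n\\
 &=\bigl((n+d)(1-v)+(n+\mu)vz-\delta_nv^2z\bigr)D-(\mu-\delta_nv)zF\\
 &=\bigl(n+d-p\bar v-\delta_n|v|^2\bigr)\xi D-(\mu-\delta_nv)zF .
\end{align*}
In the angular variables this is
\[
 F_\phi=(b-\ii p\tau)F_\eta
        -(\mu-\delta_nv)\frac{e^{\ii\phi}}{\sin\phi}F .
\]
Divide by $F$ and take imaginary parts. Since
$\Im(ve^{\ii\phi})/\sin\phi=|v|^2$, the result is \eqref{eq:transport}.
Finally $F_{\eta\eta}=2\ii F_\eta$, so $Q=\ell_\eta+\ii A_\eta$ satisfies
$Q_\eta=2\ii Q-Q^2$. Its imaginary part is \eqref{eq:second}.
\end{proof}

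\section{Two comparisons valid for all degrees}\label{sec:max}

\subsection{Comparison with degree zero}

\begin{proposition}\label{prop:down}
For $n\geq0$ and $0\leq\phi\leq\pi/2$,
\begin{equation}\label{eq:down}
 -\frac{2\gamma}\pi\phi\leq A_n(\phi)
 \leq\mu\Bigl(\frac\pi2-\phi\Bigr)+\gamma .
\end{equation}
\end{proposition}
\begin{proof}
For $\kappa\in\R$, suppose that $A+\kappa\phi$ attains its maximum or its
minimum over $\Delta$ at a point with $0<\eta\leq\phi<\pi/2$.
If $\eta=\phi$, then $\tau=0$. If $\eta<\phi$, then $A_\eta=0$, and
$A_{\eta\eta}=2\ell_\eta$ by \eqref{eq:second}. In either case
$\tau\ell_\eta\leq0$ at a maximum and $\tau\ell_\eta\geq0$ at a minimum.

Since $b>0$, the point $(\eta-bs,\phi+s)$ lies in $\Delta$ for small
$s>0$. By \eqref{eq:transport}, the derivative of $A+\kappa\phi$ in this
direction is
\[
 \kappa-\mu+\delta_n|v|^2-p\tau\ell_\eta .
\]
At a maximum this is positive if $\kappa>\mu$. At a minimum it is negative
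if $\kappa<\mu-\delta_n$. Both are impossible, so for these $\kappa$ the
respective extremum is attained on $\eta=0$ or on $\phi=\pi/2$.

Now use \eqref{eq:edges} and induction on $n$, starting from $A_0=0$.
For $\kappa>\mu$ we get $A_n+\kappa\phi\leq\gamma+\kappa\pi/2$, and
$\kappa\downarrow\mu$ gives the upper bound. For the lower bound take
$\kappa=2\gamma/\pi$, which is at most $1-\eps<\mu-\delta_n$ by
Lemma~\ref{lem:gamma}. Then $A+\kappa\phi\geq0$ on $\phi=\pi/2$, and the
induction gives $A_n+\kappa\phi\geq0$.
\end{proof}

Letting $n\to\infty$ and using Lemmas~\ref{lem:limit} and~\ref{lem:gamma},
we obtain
\begin{equation}\label{eq:rhobounds}
 \frac\mu2\leq\rho^*\leq\frac\mu2+\frac\gamma\pi
 \leq\frac\mu2+\frac\mu{2d}\leq\mu .
\end{equation}

\subsection{Comparison with the scaling limit}

\begin{proposition}\label{prop:up}
For $n\geq0$ and $(\eta,\phi)\in\Delta$,
\begin{equation}\label{eq:up}
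 A(\eta,\phi)\leq\rho^*\pi-(\mu-\delta_n)\phi+\frac{\mu\eps}\pi\phi^2 .
\end{equation}
In particular the right side is an upper bound for $A_n(\phi)$.
\end{proposition}
\begin{proof}
Fix $\kappa<\mu-\delta_n$ and $Y>0$, and put
\[
 W(\phi)=\kappa\phi-\frac{\mu\eps}\pi\phi^2,\qquad
 \Delta_{n,Y}=\{(\eta,\phi)\in\Delta:(n+d)\phi+\eta\leq Y\}.
\]
Suppose that $A+W$ attains its maximum over $\Delta_{n,Y}$ at a point with
$\eta<\phi$. If $\eta=0$, then $\tau=0$. If $\eta>0$, we can decrease
$\eta$ within $\Delta_{n,Y}$, so $A_\eta\geq0$ and \eqref{eq:modulus}
applies. In either case $p\tau\ell_\eta\geq-2\mu\eps\phi/\pi$, by
\eqref{eq:taub}.

Since $0<b\leq n+d$, the point $(\eta+bs,\phi-s)$ lies in $\Delta_{n,Y}$
for small $s>0$. The derivative of $A+W$ in this direction is
\[
 \mu-\delta_n|v|^2+p\tau\ell_\eta-\kappa+\frac{2\mu\eps}\pi\phi
 \geq\mu-\delta_n-\kappa>0,
\]
a contradiction. So the maximum is attained where $\eta=\phi$. This proves
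\begin{equation}\label{eq:iterate}
 \max_{\Delta_{n,Y}}(A+W)\leq
 \max\bigl\{A_m(\phi)+W(\phi):0\leq\phi\leq\pi/2,\ (m+d)\phi\leq Y\bigr\}
\end{equation}
for $m=n+1$. The right side is the maximum over the edge $\eta=0$ of
$\Delta_{m,Y}$ for the interpolation between degrees $m$ and $m+1$.
As $\delta_m\leq\delta_n$, the argument can be repeated with the same $W$.
Hence \eqref{eq:iterate} holds for all $m>n$.

By Lemma~\ref{lem:limit}, the right side tends to
$\max_{[0,Y]}A_\infty\leq\rho^*\pi$ as $m\to\infty$. Take $Y$ so large
that $\Delta_{n,Y}=\Delta$, and let $\kappa\uparrow\mu-\delta_n$.
\end{proof}

\section{Completion, sharpness and the critical exponent}
\label{sec:completion}

\subsection{The boundary inequalities}\label{sec:boundary}

\begin{proposition}\label{prop:goal}
If $0<\mu<d$, then \eqref{eq:goal} holds for every $n\geq0$.
\end{proposition}
\begin{proof}
Apply \eqref{eq:up} with $n=0$ at the point of the edge $\phi=\pi/2$ where
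$A=\gamma$. Since $\mu-\delta_0=1-\eps^2$ and $\mu\leq2\rho^*$,
\[
 \rho^*\pi\Bigl(1+\frac\eps2\Bigr)\geq\gamma+\frac\pi2(1-\eps^2)
 \geq(2+\eps)\gamma ,
\]
the last step by Lemma~\ref{lem:gamma}. Thus $2\gamma/\pi\leq\rho^*$, and
the lower bound in \eqref{eq:goal} follows from \eqref{eq:down}.

Suppose that the upper bound fails at $\phi=\pi x$, where $0<x\leq1/2$.
With $r=\rho^*/\mu\geq1/2$, this means $A_n(\pi x)>\pi\mu r(1-x)$.
Compare this in turn with \eqref{eq:slope}, with \eqref{eq:down} and
Lemma~\ref{lem:gamma}, and with \eqref{eq:up}:
\begin{equation}\label{eq:three}
 \frac{1-x}2<\frac{2nx}d,\qquad
 (1-r)(1-x)>\frac\alpha{2d}+\frac\eps{3d},\qquad
 1-r<\frac\alpha{n+d}+\eps x .
\end{equation}
The first inequality says that $d/(n+d)<4x/(1+3x)$. With the other two, it
shows that the affine function
\[
 \Lambda(t)=\frac\alpha{2d}+\frac t{3d}
   -(1-x)\Bigl(\frac{4\alpha x}{d(1+3x)}+tx\Bigr)
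\]
is negative at $t=\eps$. Put $y=xd$. Since $1-r\leq1/2$, the second
inequality in \eqref{eq:three} also gives
$0<\eps<\eps_1:=\frac32(1-y)$; in particular $0<y<1$. However,
\begin{align*}
 \Lambda(0)&=\frac{\alpha(1-5x+8x^2)}{2d(1+3x)},\\
 \Lambda(\eps_1)
 &=(1-x)\Bigl(\frac12-\frac{4(d-1)x}{d(1+3x)}-\frac32x(1-y)\Bigr)\\
 &=\frac{1-x}{2d^2(1+3x)}
   \Bigl((d-3y)^2+y(d-3y)(3y-2)+2y(3y-2)^2\Bigr).
\end{align*}
Both values are nonnegative. Indeed $1-5x+8x^2$ has no real zero, and the
quadratic form in $d-3y$ and $3y-2$ has discriminant $y^2-8y<0$.
Hence $\Lambda(\eps)\geq0$, a contradiction.
\end{proof}

\subsection{The exact angle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\mu<d$. By Lemma~\ref{lem:disk}, the function
$\arg((1-z)^{\rho^*}\sigma_n(z))$ is harmonic and bounded in $\D$, and
continuous on $\overline\D\setminus\{1\}$. At $z=e^{2\ii\phi}$,
$0<\phi\leq\pi/2$, it equals $\rho^*(\phi-\pi/2)+A_n(\phi)$, which has
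modulus at most $\rho^*\pi/2$ by \eqref{eq:goal}. Conjugation gives the
same bound on the lower half of the circle. The function vanishes at $0$,
so the maximum principle yields
\begin{equation}\label{eq:critical}
 \bigl|\arg\bigl((1-z)^{\rho^*}\sigma_n(z)\bigr)\bigr|<\frac{\rho^*\pi}2
 \qquad(z\in\D).
\end{equation}
Multiplication by $(1-z)^{\beta-\rho^*}$ adds at most
$|\beta-\rho^*|\pi/2$. As
$\rho^*+|\beta-\rho^*|=\max\{\beta,2\rho^*-\beta\}$, this is the upper
bound in \eqref{eq:main}, with strict inequality at each point.

By \eqref{eq:rhobounds}, it follows that \eqref{eq:strong} holds with
$\rho=(d+1)/2$ for every $\mu<d$. Let $\mu\uparrow d$. Hurwitz's theorem
and the maximum principle show that $\sigma_n$ is zero-free in $\D$ and
satisfies \eqref{eq:critical} for $\mu=d$ as well. The upper bound follows
as before.

For the lower bound, the degree $n=0$ shows that the supremum is at least
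$\beta\pi/2$. Next put $z=e^{-\zeta/(n+d)}$ with $\Re\zeta>0$, and let
$n\to\infty$. By \eqref{eq:scaling} and Hurwitz's theorem, $M(\zeta)\neq0$
and the supremum is at least
\begin{equation}\label{eq:lower}
 |\arg M(\zeta)+\beta\arg\zeta| .
\end{equation}
If $\mu<d$, let $\zeta\to-2\ii y$ and take the supremum over $y>0$. This
gives the lower bound $\rho^*\pi-\beta\pi/2$. If $\mu=d$, then
\eqref{eq:kummer} reads
\[
 \zeta^dM(\zeta)=\frac{\Gamma(c)}{\Gamma(d)}
   \bigl(1+e^{-\zeta-\ii\pi d}+o(1)\bigr).
\]
For fixed $t>0$ the last factor has positive real part when
$\Re\zeta\geq t$, $\Im\zeta\leq0$ and $|\zeta|$ is large. Hence
$\limsup_{x\to\infty}\arg M(t-\ii x)=d\pi/2+\arcsin e^{-t}$.
Letting $t\downarrow0$ again gives $\rho^*\pi-\beta\pi/2$.
\end{proof}

The theorem does not extend to any order $\alpha\in(-1,0)$. To see this,
note that Lemmas~\ref{lem:disk} and~\ref{lem:limit} and the bound
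\eqref{eq:lower} need only $0<\mu<d$. For $\mu=d<1$ we have
$\Im M(-2\ii y)=\sin y\cdot\E\cos((2T-1)y)$. This is negative for some $y$
slightly below $\pi$, because the density of $|2T-1|$ is increasing.
It stays negative for $\mu$ slightly below $d$. Since
$A_\infty(y)\leq2\mu y/c<\pi$ by \eqref{eq:slope}, we get $A_\infty(y)<0$.
For such $\mu$, \eqref{eq:lower} shows that \eqref{eq:strong} fails for
every $\rho>0$.

\subsection{The threshold for \texorpdfstring{$\mu$}{mu}}

The next lemma is a form of the complete monotonicity of a gamma quotient
due to Bustoz and Ismail \cite{BI}.

\begin{lemma}\label{lem:mono}
Condition \textup{(c)} of Corollary~\ref{cor:threshold} remains true if
$\mu>0$ is decreased or $\alpha$ is increased.
\end{lemma}
\begin{proof}
Increasing $\alpha$ replaces $H$ by a positive multiple of a
Riemann--Liouville integral of $H$. Now let $0<\mu'<\mu$, and let $T'$ be
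the variable $T$ with $\mu'$ in place of $\mu$. Frullani's integral gives
\[
 \log\frac{\E (T')^k}{\E T^k}
 =\int_0^\infty(e^{-ks}-1)
  \frac{(e^{-\mu's}-e^{-\mu s})(1-e^{-sd})}{s(1-e^{-s})}\dd s .
\]
The fraction under the integral is positive and integrable. So the right
side is $\log\E e^{-kX}$ for a compound Poisson variable $X\geq0$, which we
take independent of $T$. The bounded variables $T'$ and $e^{-X}T$ then
have the same moments, hence the same law. Condition (c) states that
$\E\sin(\rho\pi-xT)\geq0$ for all $x>0$, and it passes to $T'$ by
conditioning on $X$.
\end{proof}

On the diagonal $\alpha=\mu$ the angle can be evaluated. Let $j_{m,k}$ be
the $k$th positive zero of the Bessel function $J_m$.

\begin{lemma}\label{lem:bessel}
We have $\rho^*(\mu,\mu)=j_{\mu-1/2,1}/\pi-1/2$ for $0<\mu\leq1$, and
$\rho^*(\mu,\mu)=\mu/2$ for $\mu\geq1$.
\end{lemma}
\begin{proof}
Put $m=\mu-1/2$. By Poisson's integral and its derivative, $M(-2\ii y)$ is
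a positive multiple of $e^{\ii y}(J_m(y)-\ii J_{m+1}(y))$. Thus
$A_\infty=y-\psi$, where $\psi=\arg(J_m+\ii J_{m+1})$ and $\psi(0+)=0$.
The Bessel recurrences give $\psi'=1-(\mu/y)\sin2\psi$. So $\psi$ crosses
multiples of $\pi/2$ only upward, and the local maxima of $A_\infty$ are
the numbers $j_{m,k}-(k-1/2)\pi$, $k\geq1$. They tend to $\mu\pi/2$, by
the proof of Lemma~\ref{lem:limit}. By Sturm's comparison theorem,
$j_{m,k+1}-j_{m,k}$ is at most $\pi$ for $|m|\leq1/2$ and at least $\pi$
for $m\geq1/2$. The supremum is therefore the first local maximum in one
case and the limit in the other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Multiplication by $(1-z)^{\rho-1}$ shows that (a) implies (b).
If (b) holds, \eqref{eq:scaling} gives $\Re(\zeta^{2\rho-1}M(\zeta))\geq0$
for $\Re\zeta>0$. Letting $\zeta\to-\ii x$ we get
$\E\sin(\rho\pi-xT)\geq0$, which is (c).

Assume (c). If $\mu>d$, the second term of \eqref{eq:kummer} dominates at
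$\zeta=-\ii x$, and $H$ changes sign. Hence $\mu\leq d$. If $\mu<d$, then
(c) says that $\sin(\rho\pi-A_\infty(y))\geq0$ for all $y>0$. As
$A_\infty$ is continuous and starts at $0$, it cannot exceed $\rho\pi$.
So $\rho^*\leq\rho$, and Theorem~\ref{thm:main} gives (a). If $\mu=d$,
then (a) holds for all smaller exponents by Lemma~\ref{lem:mono}. It
passes to the limit by Hurwitz's theorem and the maximum principle.

The set of $\mu$ satisfying (c) is closed in $(0,\infty)$. By
Theorem~\ref{thm:main}, \eqref{eq:rhobounds} and the value of $\rho^*$ at
$\mu=d$, it contains $(0,\rho)$ and lies in $(0,2\rho]$. By
Lemma~\ref{lem:mono} it is an interval $(0,\nu_\alpha(\rho)]$.

Let $\alpha=0$ and $\mu\leq1$. The local minima of $H$ occur at
$(1+\rho+2k)\pi$, $k\geq0$, and they do not decrease with $k$, because
$t^{\mu-1}$ is nonincreasing. So (c) reduces to $H((1+\rho)\pi)\geq0$.
The integrand of $(\rho\pi)^{1-\mu}H((1+\rho)\pi)$ is
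$(t/\rho\pi)^{\mu-1}\sin(\rho\pi-t)$, which is strictly decreasing in
$\mu$ for almost every $t$. Hence $\nu_0(\rho)=\nu(\rho)$.

It remains to verify (c) for $\mu=2\rho$ and $\alpha=\max\{1,\mu\}$;
Lemma~\ref{lem:mono} then covers larger $\alpha$. For $\mu\geq1$ this
follows from Lemma~\ref{lem:bessel}. For $\mu<1$ and $\alpha=1$, let $S$
have the beta distribution with parameters $\mu$ and $1-\mu$. By Euler's
integral the Laplace transform of $H$ is
\[
 \frac{\Gamma(\mu)}{s^2}\Im(1-\ii s)^{-\mu}
 =\frac{\Gamma(\mu)}{s^2}\,\Im\,\E\frac1{1-\ii sS}
 =\Gamma(\mu)\,\E\frac{S}{s(1+s^2S^2)} .
\]
Therefore $H(x)=\Gamma(\mu)\,\E[S(1-\cos(x/S))]\geq0$.
\end{proof}

For $\rho>1$, Theorem~\ref{thm:main} still decides \eqref{eq:strong} for
each $\mu$, but we have not proved that the admissible $\mu$ form an
interval.

\section{Sharp sectors for starlike functions and Gegenbauer series}
\label{sec:starlike}

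For $0\leq a<1$, let $\mathcal S^*(a)$ consist of the analytic functions
$f(z)=z+\cdots$ with $\Re(zf'/f)>a$ in $\D$. Write $*$ for the Hadamard
product and $K_\mu(z)=z(1-z)^{-\mu}$. The prestarlike class
$\mathcal R_a$ consists of the $g(z)=z+\cdots$ with
$g*K_{2-2a}\in\mathcal S^*(a)$. We need three classical facts; for the
first two see \cite{Ru}.
\begin{enumerate}
\item[(i)] $\mathcal R_a\subseteq\mathcal R_{a'}$ for $0\leq a\leq a'<1$.
\item[(ii)] If $g\in\mathcal R_a$, $G\in\mathcal S^*(a)$ and $h$ is
analytic in $\D$, then $(g*(Gh))/(g*G)$ takes its values in the closed
convex hull of $h(\D)$.
\item[(iii)] If $Q\in\mathcal S^*(a)$, then $|\arg(Q(z)/z)|<(1-a)\pi$ in
$\D$, by the Herglotz formula.
\end{enumerate}
The passage from $K_\mu$ to the whole class follows \cite{KR,SS,Ma}.
For $\alpha=0$ the next two statements are contained in
\cite[Theorems~11.4 and~12.1]{Ma}.

\begin{theorem}\label{thm:starlike}
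Let $\alpha\geq0$, $0<\rho\leq1$ and $0<\mu\leq2$. The polynomials
$\sigma_n^\alpha(f/z;z)$ are zero-free and satisfy
$|\arg\sigma_n^\alpha(f/z;z)|<\rho\pi$ in $\D$, for all $n\geq0$ and all
$f\in\mathcal S^*(1-\mu/2)$, if and only if $\mu\leq\nu_\alpha(\rho)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}, the condition
$\mu\leq\nu_\alpha(\rho)$ means that $\mu\leq d$ and $\rho^*\leq\rho$.
Its necessity follows by taking $f=K_\mu$ and $\beta=0$ in
\eqref{eq:main}.

Conversely, put $r=\rho^*\leq\rho$. We have $r\leq\mu$, by
\eqref{eq:rhobounds} if $\mu<d$ and by definition if $\mu=d$.
Write $f=g*K_\mu$. Then
$g\in\mathcal R_{1-\mu/2}\subseteq\mathcal R_{1-r/2}$, so
$Q=g*K_r\in\mathcal S^*(1-r/2)$, and $|\arg(Q/z)|<r\pi/2$ by (iii).
With $h=(1-z)^r\sigma_n^{\mu,\alpha}$,
\[
 \frac{z\,\sigma_n^\alpha(f/z;z)}{Q(z)}=\frac{g*(K_rh)}{g*K_r}(z).
\]
By \eqref{eq:critical} and (ii), this quotient lies in the closed convex
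sector of half-angle $r\pi/2$. It equals $1$ at the origin, so it lies in
the open sector by the open mapping theorem. Adding the two arguments
gives the bound $r\pi\leq\rho\pi$.
\end{proof}

\begin{corollary}\label{cor:gegenbauer}
Let $\alpha\geq0$, $0<\rho\leq1$ and $\lambda>0$, and let $C_k^\lambda$ be
the Gegenbauer polynomials. The sums
\[
 \sum_{k=0}^n\frac{(\alpha+1)_{n-k}}{(n-k)!}\,C_k^\lambda(x)z^k
\]
are zero-free with argument in $(-\rho\pi,\rho\pi)$, for all $n\geq0$,
$x\in[-1,1]$ and $z\in\D$, if and only if
$\lambda\leq\nu_\alpha(\rho)/2$.
\end{corollary}
\begin{proof}
If $2\lambda\leq\nu_\alpha(\rho)\leq2$, apply Theorem~\ref{thm:starlike}
to $z(1-2xz+z^2)^{-\lambda}\in\mathcal S^*(1-\lambda)$. Conversely, at
$x=1$ the sum is a positive multiple of $\sigma_n^{2\lambda,\alpha}$.
So $2\lambda\leq d$, and \eqref{eq:main} with $\beta=0$ gives
$\rho^*(2\lambda,\alpha)\leq\rho$.
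\end{proof}

\begin{thebibliography}{99}

\bibitem{BI}
J.~Bustoz and M.~E.~H. Ismail, \emph{On gamma function inequalities},
Math. Comp. \textbf{47} (1986), 659--667.

\bibitem{KL}
S.~Koumandos and M.~Lamprecht, \emph{On a conjecture for trigonometric
sums and starlike functions, II}, J. Approx. Theory \textbf{162} (2010),
1068--1084.

\bibitem{KR}
S.~Koumandos and S.~Ruscheweyh, \emph{On a conjecture for trigonometric
sums and starlike functions}, J. Approx. Theory \textbf{149} (2007),
42--58.

\bibitem{Ma}
Y.~Ma, \emph{A proof of the Koumandos--Ruscheweyh conjecture},
arXiv:2610.02285, version~2 (2026).

\bibitem{Marden}
M.~Marden, \emph{The Geometry of the Zeros of a Polynomial in a Complex
Variable}, Math. Surveys~3, Amer. Math. Soc., New York, 1949.

\bibitem{MS}
S.~R. Mondal and A.~Swaminathan, \emph{Stable functions and extension of
Vietoris' theorem}, Results Math. \textbf{62} (2012), 33--51.

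\bibitem{DLMF}
F.~W.~J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem{Ru}
S.~Ruscheweyh, \emph{Convolutions in Geometric Function Theory},
S\'em. Math. Sup.~83, Presses Univ. Montr\'eal, 1982.

\bibitem{RS}
S.~Ruscheweyh and L.~Salinas, \emph{Stable functions and Vietoris'
theorem}, J. Math. Anal. Appl. \textbf{291} (2004), 596--604.

\bibitem{SSC}
P.~Sangal and A.~Swaminathan, \emph{On generalized Ces\`aro stable
functions}, Math. Inequal. Appl. \textbf{22} (2019), no.~1; cited from
arXiv:1705.04112.

\bibitem{SS}
P.~Sangal and A.~Swaminathan, \emph{On a conjecture for trigonometric
sums by S.~Koumandos and S.~Ruscheweyh}, arXiv:1806.06999 (2018).

\bibitem{Szego}
G.~Szeg\H{o}, \emph{On the relative extrema of Legendre polynomials},
Boll. Un. Mat. Ital. (3) \textbf{5} (1950), 120--121.

\end{thebibliography}
\end{document}
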